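# Small-angle instability of finite-amplitude rolls in rotating convection with free-slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact long-wave dispersion relation of steady convection rolls of arbitrary amplitude in a rotating layer with free-slip boundaries. It involves only two Reynolds stresses and their derivatives with respect to the wavenumber. We deduce that, at finite Prandtl number and any nonzero rotation rate, rolls are linearly and nonlinearly unstable along the whole branch bifurcating from the conduction state, except possibly at isolated points. Near threshold there are no exceptions.

## 1. Introduction

Rotation about a vertical axis destabilizes the rolls of Rayleigh–Bénard convection. At infinite Prandtl number and near threshold, this requires a sufficiently large rotation rate, as found by Küppers and Lortz [1]. At finite Prandtl number with free-slip boundaries, Ponty, Passot and Sulem [2] showed that a weakly damped mean flow makes rolls of critical wavenumber and small amplitude $\epsilon$ unstable to almost parallel rolls, however slow the rotation. Using a Swift–Hohenberg model, they related this effect to an asymmetric skewed-varicose instability [3]. Cox and Matthews [4] retained both sidebands and found instability at angles of order $\epsilon^{2/5}$. Podvigina [5, 6] treated non-critical wavenumbers and other patterns, and obtained for rolls a maximal growth rate of order $\max(\epsilon^{8/5},(k-k_c)^2)$.

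All these results rest on expansions in $\epsilon$. They leave open whether rolls become stable at a finite distance from threshold. Such a recovery does occur without rotation: for Prandtl numbers slightly below $0.782$, all rolls near the critical point are unstable [7], yet a region of stable rolls exists further away [8].

Here we remove the small-amplitude assumption and work with the full Boussinesq equations. Let $U$ and $V$ be the velocities across and along rolls of wavenumber $k$, and set $S=\langle UV\rangle$ and $N=\langle U^2-V^2\rangle$. We prove that a roll of any amplitude, whose translation eigenvalue is simple, is unstable unless
$$
\partial_kS=0,\qquad N>0,\qquad kN\,\partial_kN\ge N^2+4S^2 . \tag{1.1}
$$
We then show that (1.1) never holds near threshold, and can hold only at isolated points of the global branches issuing from the conduction state. These rolls therefore have no stability balloon, at any Rayleigh number. A discrete set of degenerate bifurcation points is left aside. It does not include the case studied in [2].

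Several ideas come from earlier work. That Galilean invariance makes the phase dynamics of second order in time is due to Coullet and Fauve [9], and was applied to non-rotating rolls by Fauve, Bolton and Brachet [10]. Modulating a family of fully nonlinear rolls is the method of Cross and Newell [11]. Kole, Alexander, Ramaswamy and Maitra [12] found, in an overdamped model of active matter, that a chiral stress generically destabilizes a two-dimensional layered state. Our mechanism has the same symmetry origin. For convection, however, the relevant coefficient $\partial_kS$ is fixed by the flow and does vanish on some curves, so its zeros have to be controlled.

Section 2 describes the steady rolls. The dispersion relation is proved in Section 3. In Section 4 we deduce the instability, first near threshold and then along the global branches. Section 5 treats nonlinear instability and compares the results with known limits.

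## 2. Steady rolls of arbitrary amplitude

In the layer $0<z<1$, with the thermal diffusion time as unit, the equations are
$$
\begin{aligned}
&\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+P\tau\,\hat{\mathbf z}\times\mathbf u+\nabla p=P\Delta\mathbf u+P\vartheta\hat{\mathbf z},\qquad \nabla\cdot\mathbf u=0,\\
&\partial_t\vartheta+\mathbf u\cdot\nabla\vartheta=\Delta\vartheta+Rw .
\end{aligned}\tag{2.1}
$$
Here $\mathbf u=(\mathbf u_h,w)$, $R$ is the Rayleigh number, $0<P<\infty$ is the Prandtl number, and $\tau^2\neq0$ is the Taylor number. At $z=0,1$ we impose $\partial_z\mathbf u_h=0$ and $w=\vartheta=0$. Equivalently, all fields have period 2 in $z$, with $\mathbf u_h,p$ even and $w,\vartheta$ odd.

### Formulation

For a horizontal wavevector $\mathbf k\ne0$, consider fields depending on $z$ and $2\pi$-periodically on $\xi=\mathbf k\cdot\mathbf x$. Then $\nabla=\mathbf k\,\partial_\xi+\hat{\mathbf z}\,\partial_z$. Brackets denote the average over $(\xi,z)$. With the above parities, define
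$$
\begin{aligned}
\mathcal X&=\{(\mathbf u,\vartheta,p)\in H^2\times H^2\times H^1:\ \langle\mathbf u_h\rangle=0,\ \langle p\rangle=0\},\\
\mathcal Y&=\{(\mathbf f,g,h)\in L^2\times L^2\times H^1:\ \langle\mathbf f_h\rangle=0,\ \langle h\rangle=0\}.
\end{aligned}
$$
These spaces are complexified for eigenvalue problems. Let $Q$ subtract from a vector field the average of its horizontal part. For $X=(\mathbf U,\Theta,\Pi)\in\mathcal X$, with $\mathbf U=(U,V,W)$, put
$$
F(R,\mathbf k,X)=\begin{pmatrix}
Q[\mathbf U\cdot\nabla\mathbf U+P\tau\hat{\mathbf z}\times\mathbf U+\nabla\Pi-P\Delta\mathbf U-P\Theta\hat{\mathbf z}]\\
\mathbf U\cdot\nabla\Theta-\Delta\Theta-RW\\
\nabla\cdot\mathbf U
\end{pmatrix}\in\mathcal Y. \tag{2.2}
$$
The average removed by $Q$ vanishes when $\nabla\cdot\mathbf U=0$. Thus the zeros of $F$ are steady solutions of (2.1), and they are smooth by elliptic regularity.

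The map $F$ is polynomial. Its Stokes and Laplace parts form an isomorphism $\mathcal X\to\mathcal Y$, as one sees on Fourier series, and the other terms are compact. Hence $L=D_XF$ is Fredholm of index zero.

Call a field *symmetric* if $\mathbf u_h$ is odd in $\xi$ and $w,\vartheta,p$ are even, and *antisymmetric* in the opposite case. Symmetry means invariance under a half-turn about the vertical axis, an operation which commutes with $F$. A *roll* is a nonzero symmetric zero of $F$. At a roll, $L$ preserves both classes and $L\,\partial_\xi X=0$.

Let $M(\mathbf u,\vartheta,p)=(\mathbf u,\vartheta,0)$. Perturbations in $\mathcal X$ with growth rate $\sigma$ solve $(L+\sigma M)\tilde X=0$. We call a roll *nondegenerate* if $\sigma=0$ is algebraically simple, that is,
$$
\ker L=\operatorname{span}\{\partial_\xi X\},\qquad M\partial_\xi X\notin\operatorname{ran}L. \tag{2.3}
$$
Set $\ell(\mathbf u,\vartheta,p)=\langle\mathbf u\cdot\partial_\xi\mathbf U+\vartheta\,\partial_\xi\Theta\rangle$. This functional vanishes on symmetric fields. Condition (2.3) is equivalent to the invertibility of the index-zero operator
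$$
A(Y,c)=\big(LY+cM\partial_\xi X,\ \ell(Y)\big),\qquad (Y,c)\in\mathcal X\times\mathbb C. \tag{2.4}
$$

At a nondegenerate roll, $L$ is invertible on symmetric fields. The roll therefore belongs to a locally unique analytic family $X(R,\mathbf k)$. By uniqueness and rotational invariance, the Reynolds stress $T=\langle\mathbf U_h\otimes\mathbf U_h\rangle$ satisfies
$$
T(O\mathbf k)=O\,T(\mathbf k)\,O^{t} \tag{2.5}
$$
for horizontal rotations $O$ near the identity. For $\mathbf k=(k,0)$ we write
$$
S=T_{12}=\langle UV\rangle,\qquad N=T_{11}-T_{22}=\langle U^2-V^2\rangle .
$$
A prime denotes $\partial_k$ at fixed $R,P,\tau$.

The axial momentum equation is $\mathbf U\cdot\nabla V+P\tau U=P\Delta V$. Multiplying it by $V$ and averaging gives
$$
\tau S=-\langle|\nabla V|^2\rangle<0. \tag{2.6}
$$
The inequality is strict because $\nabla V=0$ would force $V$, $U$, $W$ and $\Theta$ to vanish in turn. Thus $S\neq0$ for every roll.

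### Rolls near threshold

For the conduction state, consider the Fourier mode with wavenumbers $(jk,l\pi)$ and put $\kappa_{jl}^2=j^2k^2+l^2\pi^2$. The modes in $\mathcal X$ with $j=0$ or $l=0$ are damped. For $j,l\ge1$ the growth rates solve
$$
(\sigma+\kappa_{jl}^2)\big[\kappa_{jl}^2(\sigma/P+\kappa_{jl}^2)^2+l^2\pi^2\tau^2\big]=Rj^2k^2(\sigma/P+\kappa_{jl}^2). \tag{2.7}
$$
Zero is a root when $R=R_{jl}(k)=(\kappa_{jl}^6+l^2\pi^2\tau^2)/(jk)^2$. Write $\kappa=\kappa_{11}$ and $R_0=R_{11}$. The only critical point of $R_0$ is a nondegenerate minimum $R_c=R_0(k_c)$, where
$$
\pi^2\tau^2=\kappa^4(2k^2-\pi^2). \tag{2.8}
$$

Introduce the two functions
$$
H(k)=(1+P)\kappa^6-(1-P)\pi^2\tau^2,\qquad D(k)=\kappa^6+\pi^2\tau^2-\frac{\pi^4\tau^2}{P^2k^2},
$$
which satisfy $H'>0$ and $D'>0$. We call $k$ *regular* if $H(k)D(k)\ne0$ and $R_{jl}(k)\neq R_0(k)$ for all $(j,l)\ne(1,1)$. The condition $H\neq0$ says that the zero root of (2.7) at $R=R_0$, $j=l=1$, is simple.

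The non-regular wavenumbers form a discrete subset of $(0,\infty)$. Indeed, each equality $R_{jl}=R_0$ is a nontrivial algebraic equation, and only finitely many of them can hold on a compact range of $k$.

If $P>1/\sqrt3$, which includes the range $P>0.6766$ of [2], every $k\ge k_c$ is regular. For such $k$ we have $R_{jl}(k)\ge R_0(jk)\geq R_0(k)$, with equality throughout only for $j=l=1$. Moreover, (2.8) gives at $k_c$
$$
H=\kappa^4[(3P-1)k^2+2\pi^2]>0,\qquad k^2D=\kappa^4\Big[3k^4-\frac{\pi^2(2k^2-\pi^2)}{P^2}\Big]>3\kappa^4(k^2-\pi^2)^2\geq0 .
$$

Near a regular wavenumber, Lyapunov–Schmidt reduction in the symmetric class shows that the small rolls with $R$ close to $R_0$ form an analytic surface. It is parametrized by $k$ and $\epsilon=4\langle W\cos\xi\sin\pi z\rangle$. The shift $\xi\to\xi+\pi$ reverses $\epsilon$, so $R$, $S$ and $N$ are analytic in $(k,\epsilon^2)$. We recall the classical expansion [13, 2], writing $\gamma=\tau/\kappa^2$.

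- At order $\epsilon$,
$$
W_1=\cos\xi\sin\pi z,\quad U_1=-\frac\pi k\sin\xi\cos\pi z,\quad V_1=-\gamma U_1,\quad \Theta_1=\frac{R_0}{\kappa^2}W_1 .
$$

- At order $\epsilon^2$, one finds $U_2=W_2=0$ and
$$
V_2=\frac{\gamma\pi^2}{8Pk^3}\sin2\xi,\qquad \Theta_2=-\frac{R_0}{8\pi\kappa^2}\sin2\pi z .
$$

- At order $\epsilon^3$, let $v$ be the coefficient of $\sin\xi\cos\pi z$ in $V$, and $\theta$ that of $\cos\xi\sin\pi z$ in $\Theta$. Up to higher-order terms,
$$
\kappa^2\theta=R\epsilon-\frac{R_0\epsilon^3}{8\kappa^2},\qquad
v=\frac{\gamma\pi}{k}\Big(\epsilon-\frac{\pi^2\epsilon^3}{8P^2k^2\kappa^2}\Big),\qquad
\kappa^4\epsilon=k^2\theta-\tau\pi kv .
$$

It follows that
$$
R-R_0=\frac{D\,\epsilon^2}{8k^2\kappa^2}+O(\epsilon^4). \tag{2.9}
$$
Since $D\ne0$, we may use $\rho=R-R_0(k)$ in place of $\epsilon^2$. From $\langle U_1^2\rangle=\pi^2/4k^2$ and $V_1=-\gamma U_1$ we get
$$
S=-\frac{2\pi^2\tau}{D}\rho+\rho^2f_1,\qquad \frac NS=\gamma-\frac1\gamma+\rho f_2, \tag{2.10}
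$$
with $f_1,f_2$ analytic in $(R,k)$.

These rolls are nondegenerate for small $\epsilon\neq0$. On symmetric fields, $L$ is invertible because the reduced equation has a nonzero $\epsilon$-derivative, by (2.9). On antisymmetric fields, replace $\partial_\xi X$ by $\epsilon^{-1}\partial_\xi X$ in (2.4) and in $\ell$. The resulting operator is invertible at $\epsilon=0$, since the zero root of (2.7) is simple and no other mode is neutral. It remains invertible for small $\epsilon$.

## 3. The long-wave dispersion relation

Let $X$ be any nondegenerate roll with $\mathbf k=(k,0)$. Its amplitude is not assumed small. We perturb it with a modulation wavevector $\delta\mathbf n$, and set
$$
\mathbf n=(\cos\beta,\sin\beta),\qquad \mathbf m=\hat{\mathbf z}\times\mathbf n=(-\sin\beta,\cos\beta).
$$
The perturbation of velocity, temperature and pressure is taken as
$$
e^{\sigma t+i\delta\mathbf n\cdot\mathbf x}\,\big(\mathbf u+u_0\mathbf m,\ \vartheta,\ p+p_0\big),\qquad \tilde X=(\mathbf u,\vartheta,p)\in\mathcal X, \tag{3.1}
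$$
with constants $u_0$ and $p_0$. It consists of a transverse mean flow and of sidebands $j\mathbf k+\delta\mathbf n$, which for $j\neq0$ are inclined to the rolls by an angle $O(\delta)$. The roll is called *unstable* if the linearized equations have a nonzero, spatially bounded mode with $\operatorname{Re}\sigma>0$.

Gradients acting on the perturbation become $\nabla+i\delta\mathbf n$. This replaces $L$ by $L+\delta L_1+\delta^2L_2$, where
$$
L_1\tilde X=i\begin{pmatrix}
Q[(\mathbf U\cdot\mathbf n)\mathbf u+p\,\mathbf n-2P(\mathbf k\cdot\mathbf n)\partial_\xi\mathbf u]\\
(\mathbf U\cdot\mathbf n)\vartheta-2(\mathbf k\cdot\mathbf n)\partial_\xi\vartheta\\
\mathbf n\cdot\mathbf u
\end{pmatrix},\qquad
L_2\tilde X=\begin{pmatrix}P\mathbf u\\ \vartheta\\0\end{pmatrix}.
$$
Both operators map $\mathcal X$ into $\mathcal Y$, because $\langle\mathbf u_h\rangle=0$. Apart from the average of the horizontal momentum equation, the linearized problem is
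$$
(L+\delta L_1+\delta^2L_2+\sigma M)\tilde X+u_0\big[(\mathbf k\cdot\mathbf m)M\partial_\xi X+i\delta\big((\mathbf U\cdot\mathbf n)\mathbf m,0,0\big)\big]=0. \tag{3.2}
$$

To compute that average, integrate the advection terms by parts, using $\nabla\cdot\mathbf U=0$ and $\nabla\cdot\mathbf u=-i\delta\,\mathbf n\cdot\mathbf u$. The result is
$$
(\sigma+P\delta^2)u_0\mathbf m+(i\delta p_0-P\tau u_0)\mathbf n+i\delta\big\langle(\mathbf U\cdot\mathbf n)\mathbf u_h+(\mathbf u\cdot\mathbf n)\mathbf U_h\big\rangle=0 .
$$
For $\delta\ne0$, the component along $\mathbf n$ only determines $p_0$, which absorbs the Coriolis force on the mean flow. The component along $\mathbf m$ is
$$
(\sigma+P\delta^2)u_0+i\delta B(\tilde X)=0,\qquad B(\tilde X)=\big\langle(\mathbf U\cdot\mathbf n)(\mathbf u\cdot\mathbf m)+(\mathbf U\cdot\mathbf m)(\mathbf u\cdot\mathbf n)\big\rangle. \tag{3.3}
$$
Equations (3.2) and (3.3) are exact. Note that $B(\partial_\xi X)=0$, since it is the average of a $\xi$-derivative.

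We now substitute
$$
\tilde X=\partial_\xi X+\delta Y,\qquad \ell(Y)=0,\qquad \sigma=\delta\mu,\qquad u_0=\delta\eta .
$$
Dividing (3.2) by $\delta$ and (3.3) by $\delta^2$ gives
$$
\begin{aligned}
LY+L_1\partial_\xi X+\big(\mu+(\mathbf k\cdot\mathbf m)\eta\big)M\partial_\xi X+\delta\,\mathcal R&=0,\\
\mu\eta+iB(Y)+\delta P\eta&=0,
\end{aligned}\tag{3.4}
$$
where
$$
\mathcal R=(L_1+\delta L_2+\mu M)Y+L_2\partial_\xi X+i\eta\big((\mathbf U\cdot\mathbf n)\mathbf m,0,0\big).
$$
This system is analytic in all its arguments, including at $\delta=0$.

**Solution at $\delta=0$.** Let $\partial_{\mathbf n}=\mathbf n\cdot\nabla_{\mathbf k}$. Comparing $L_1$ with (2.2) shows that $L_1\partial_\xi X=i\,\partial_{\mathbf n}F$, where $F$ is differentiated at fixed $X$. Differentiating $F(R,\mathbf k,X(R,\mathbf k))=0$ therefore yields
$$
L(i\,\partial_{\mathbf n}X)+L_1\partial_\xi X=0 .
$$
Also $\ell(\partial_{\mathbf n}X)=0$, because $\partial_{\mathbf n}X$ is symmetric. Hence $Y=i\,\partial_{\mathbf n}X$ solves (3.4) at $\delta=0$ provided that
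$$
\mu=-(\mathbf k\cdot\mathbf m)\eta,\qquad \mu\eta=B(\partial_{\mathbf n}X)=\mathbf m\cdot(\partial_{\mathbf n}T)\mathbf n. \tag{3.5}
$$

By (2.5), the derivatives of $T_{12}$ and $T_{11}-T_{22}$ with respect to the second component of $\mathbf k$ are $N/k$ and $-4S/k$. Since $\mathbf m\cdot T\mathbf n=T_{12}\cos2\beta-\frac12(T_{11}-T_{22})\sin2\beta$, we obtain
$$
\mathbf m\cdot(\partial_{\mathbf n}T)\mathbf n=\Big(S'\cos\beta+\frac Nk\sin\beta\Big)\cos2\beta-\frac12\Big(N'\cos\beta-\frac{4S}k\sin\beta\Big)\sin2\beta .
$$
As $\mathbf k\cdot\mathbf m=-k\sin\beta$, equations (3.5) give $\mu^2=G(\beta)$, where
$$
G(\beta)=\frac k4\big(S'\sin4\beta-N'\sin^22\beta\big)+\sin^2\beta\,\big(N\cos2\beta+2S\sin2\beta\big). \tag{3.6}
$$
If $G(\beta)\ne0$, then $\sin\beta\neq0$, and each root $\mu=\pm\sqrt G$ gives a solution with $\eta=\mu/(k\sin\beta)$.

**Continuation to $\delta\neq0$.** At such a solution, the derivative of (3.4) with respect to $(Y,\mu,\eta)$ is
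$$
(\dot Y,\dot\mu,\dot\eta)\longmapsto\Big(L\dot Y+\big(\dot\mu+(\mathbf k\cdot\mathbf m)\dot\eta\big)M\partial_\xi X,\ \ \eta\dot\mu+\mu\dot\eta+iB(\dot Y)\Big).
$$
It maps $\ker\ell\times\mathbb C^2$ to $\mathcal Y\times\mathbb C$ and is Fredholm of index zero. For an element of its kernel, (2.3) forces $\dot Y=0$ and $\dot\mu=-(\mathbf k\cdot\mathbf m)\dot\eta$. The second component then reads $2\mu\dot\eta=0$, so $\dot\eta=\dot\mu=0$. The derivative is thus invertible, and the implicit function theorem applies with parameters $(\delta,\beta)$. We have proved the following.

**Theorem 1.** *Let $X$ be a nondegenerate roll, and let $I$ be a compact set of angles on which $G\neq0$. There is $\delta_0>0$ such that, for $0<\delta<\delta_0$ and $\beta\in I$, the linearized Boussinesq equations have two modes (3.1) with*
$$
\sigma^\pm=\pm\,\delta\sqrt{G(\beta)}+O(\delta^2), \tag{3.7}
$$
*uniformly on $I$.*

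## 4. The small-angle instability at finite amplitude

By (3.7), a nondegenerate roll is unstable as soon as $G$ is positive somewhere. There are two cases.

(i) If $S'\ne0$, then $G=kS'\beta+O(\beta^2)$. This is positive for small $\beta$ having the sign of $S'$.

(ii) If $S'=0$, then
$$
G=\sin^2\beta\,\big[(N-kN')\cos^2\beta+4S\sin\beta\cos\beta-N\sin^2\beta\big].
$$
Since $S\neq0$ by (2.6), the quadratic form in brackets is nowhere positive exactly when $N>0$ and $N(kN'-N)\ge4S^2$.

**Theorem 2.** *For a nondegenerate roll of any amplitude, $G$ takes positive values, and the roll is unstable, unless all three conditions (1.1) hold.*

It remains to find where (1.1) can hold.

### The neighbourhood of threshold

Differentiating (2.10) at fixed $R$ gives
$$
S'=\frac{2\pi^2\tau}{D}\Big[R_0'\,\big(1+O(\rho)\big)+\frac{D'}{D}\rho+O(\rho^2)\Big]. \tag{4.1}
$$
If $S'=0$ for a small roll, then $R_0'=O(\rho)$, and hence $k-k_c=O(\rho)$. Put $r=\gamma-1/\gamma$. At such a roll, (2.10) gives $N'=S\,(N/S)'=S\,(r'+O(\rho))$, so that
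$$
kNN'-N^2-4S^2=S^2\big[krr'-r^2-4+O(\rho)\big].
$$
We have $r^2+4=(\gamma+1/\gamma)^2$ and $kr'=-(2k^2/\kappa^2)(\gamma+1/\gamma)$. At $k_c$, equation (2.8) reads $2k^2=\pi^2(1+\gamma^2)$, so $2k^2/\kappa^2=2(1+\gamma^2)/(3+\gamma^2)$. Therefore
$$
\big(krr'-r^2-4\big)_{k=k_c}=-\frac{(1+\gamma^2)^2(1+3\gamma^2)}{\gamma^2(3+\gamma^2)}<0. \tag{4.2}
$$
For small rolls, the third condition in (1.1) thus fails whenever the first holds.

**Theorem 3.** *Let $k_0$ be regular. Every roll with $(R,k,X)$ sufficiently close to $(R_0(k_0),k_0,0)$ is nondegenerate and violates (1.1). It is therefore unstable.*

This proves, for both supercritical and subcritical rolls, the instability obtained asymptotically in [2, 4–6].

### The global branches

We use the following theorem of Dancer [14] and of Buffoni and Toland [15, Theorem 9.1.1]. Let $f(\nu,X)$ be a real-analytic map between Banach spaces, with $\nu\in\mathbb R$ and $f(\nu,0)=0$. Assume that:

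- $D_Xf$ is Fredholm of index zero at every zero of $f$;
- closed bounded sets of zeros are compact;
- at $(\nu_0,0)$ the kernel is one-dimensional and the Crandall–Rabinowitz transversality condition holds;
- $\nu$ is not constant on the local bifurcating branch.

Then that branch extends to a continuous curve of zeros $(\nu(s),X(s))$, $0\le s<\infty$. Near each $s>0$, the curve is analytic after a continuous injective change of parameter. Either it tends to infinity or it is a closed loop.

We apply this to $F$ on symmetric fields, starting from a regular wavenumber $k_0$, in two ways:

(a) $k=k_0$ is fixed and $\nu=R$;

(b) $R=R_0(k_0)$ is fixed, with $k_0\ne k_c$, and $\nu=\log k$.

The first two hypotheses follow from the structure of (2.2). Transversality holds because the determinant of the fundamental Fourier block is proportional to $R-R_0(k)$, which has a simple zero in $\nu$. The last hypothesis follows from (2.9). We call the resulting curves *primary branches*. They continue through folds and secondary bifurcations.

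A branch of type (a) that is not a loop reaches arbitrarily large $R$. Indeed, the maximum principle for $\Theta-Rz$ gives $|\Theta|\le|R|$. The identity $\langle|\nabla\mathbf U|^2\rangle=\langle\Theta W\rangle$ and elliptic regularity in two variables then bound $X$ when $R$ is bounded. Finally, $\langle|\nabla\Theta|^2\rangle=R\langle|\nabla\mathbf U|^2\rangle$ excludes rolls with $R\le0$.

On a primary branch, let $E$ be the set of $s>0$ at which $X(s)$ is zero, or is degenerate, or has $S'=0$.

First, $E$ contains no small $s$. Small rolls are nondegenerate by Section 2. If $k_0\ne k_c$, then $S'\neq0$ by (4.1). If $k=k_c$ is fixed, (4.1) gives
$$
S'=\frac{2\pi^2\tau D'}{D^2}(R-R_c)+O\big((R-R_c)^2\big),
$$
which is nonzero because $D'>0$.

Suppose now that $E$ has an accumulation point, and let $s_*>0$ be the smallest one. Then $E\cap(0,s_*)$ is countable, so there are points outside $E$ arbitrarily close to $s_*$.

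Choose an analytic parameter near $s_*$. The operators $A$ of (2.4) form an analytic Fredholm family, invertible precisely at the nondegenerate rolls, and in particular at some points near $s_*$. By the analytic Fredholm theorem, $A$ is invertible except at isolated points, and $A^{-1}$ is meromorphic. Wherever $A$ is invertible,
$$
(\partial_kX,0)=-A^{-1}(\partial_kF,0),\qquad S'=\langle V\partial_kU+U\partial_kV\rangle .
$$
Thus $S'$ is also meromorphic in the local parameter. It does not vanish identically, so its zeros cannot accumulate at $s_*$. Hence $E$ does not accumulate at $s_*$, a contradiction. Together with case (i), this proves our main result.

**Theorem 4.** *Let $0<P<\infty$ and $\tau\ne0$. On every primary branch, outside a set of parameter values $s$ with no finite accumulation point, the roll is nondegenerate, has $S'\neq0$ and is unstable. For each sufficiently small $\beta$ having the sign of $S'$, its growth rate as $\delta\to0$ is*
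$$
\sigma^+=\delta\sqrt{kS'\beta+O(\beta^2)}+O(\delta^2).
$$
*If $P>1/\sqrt3$, this applies to the branch (a) for every $k\ge k_c$, and to a branch (b) for every $R>R_c$.*

For each regular $k$, the branch (a) can therefore carry a stable roll at no more than countably many Rayleigh numbers. Since regular wavenumbers are dense, the stable rolls of these branches cannot cover any open region of the $(k,R)$ plane.

## 5. Nonlinear instability, mechanism and limiting cases

The instability persists for the nonlinear equations. Suppose that $G>0$ on a closed interval $I$ with nonempty interior. By Theorem 1, all modulation wavevectors in a sector $0<\delta<\delta_1$, $\beta\in I$, are unstable. Consider a periodic rectangular box whose length across the rolls is a multiple of $2\pi/k$. If both sides are large enough, its dual lattice meets this sector. The corresponding mode has zero average, since $\sin\beta\neq0$.

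On divergence-free fields with zero mean horizontal velocity, (2.1) is a semilinear parabolic equation. Its linearization is sectorial with compact resolvent, and its nonlinearity is smooth from $H^2$ to $L^2$. For such an equation, an eigenvalue with positive real part yields a nonconstant solution, defined for $t\le0$, which tends to the equilibrium as $t\to-\infty$ [16, Theorem 9.1.3].

The translates of the roll are steady, so this solution cannot be a translate at all times. They form a compact set, so at some time the solution lies at a distance $d>0$ from all of them. Taking its values at much earlier times as initial data gives the following.

**Theorem 5.** *Let a nondegenerate roll violate (1.1), as in Theorems 3 and 4. In every sufficiently large periodic box compatible with the roll, there is $d>0$ such that solutions starting arbitrarily close to the roll in $H^2$ reach an $H^2$ distance $d$ from all its translates.*

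The mechanism can be read from (3.5). Rotation gives the rolls a shear stress $S$. A local compression changes this stress in proportion to $S'$ and drives a mean flow almost parallel to the roll axes. If the modulation is slightly oblique, this flow has a component across the rolls and displaces them. For one sign of the obliquity, the displacement reinforces the compression. Free slip is essential, because it leaves the mean flow with a damping rate $P\delta^2$, small compared with $\sigma^+$.

Formula (3.6) contains two known thresholds, which provide independent checks.

(i) At $\beta=\pi/2$ we have $G=-N$. Nondegenerate rolls of any amplitude are thus unstable to undulations along their axes when $\langle V^2\rangle>\langle U^2\rangle$. At the critical point this means $\gamma^2>1$, or $\tau^2>4\pi^4$ by (2.8). This is the threshold found by Cox and Matthews [4].

(ii) Section 3 also applies when $\tau=0$. Then $S=0$, and $G$ takes positive values exactly when $(N/k)'<0$. Near threshold $N\simeq2\pi^2(R-R_0)/\kappa^4$, with $k_c^2=\pi^2/2$ and $R_0''(k_c)=36\pi^2$. To leading order the condition becomes
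$$
R-R_0>-\tfrac{108}{7}\pi^2k_c\,(k-k_c).
$$
This is the skewed-varicose boundary of Busse and Bolton [17]; see also [8, eq. (32)].

Equation (3.7) describes the limit $\delta\to0$ for a fixed roll. We do not claim uniformity as $\epsilon\to0$ or $P\to\infty$, and the formula does not give the maximal growth rate, whose near-threshold asymptotics are found in [4–6]. On branches other than the primary ones, Theorems 1, 2 and 5 remain valid, but we have not shown that the zeros of $S'$ are isolated. Whether one of the isolated exceptional rolls allowed by Theorem 4 can actually be stable, far from threshold, also remains open.

## References

[1] G. Küppers and D. Lortz, J. Fluid Mech. **35**, 609 (1969).

[2] Y. Ponty, T. Passot and P. L. Sulem, Phys. Fluids **9**, 67 (1997); arXiv:0707.2647.

[3] Y. Ponty, T. Passot and P. L. Sulem, Phys. Rev. E **56**, 4162 (1997).

[4] S. M. Cox and P. C. Matthews, J. Fluid Mech. **403**, 153 (2000).

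[5] O. M. Podvigina, *Instability of small-amplitude convective flows in a rotating layer with stress-free boundaries*, arXiv:physics/0601075 (2006).

[6] O. M. Podvigina, Geophys. Astrophys. Fluid Dyn. **102**, 299 (2008).

[7] A. Mielke, J. Nonlinear Sci. **7**, 57 (1997).

[8] O. M. Podvigina, *On stability of rolls near the onset of convection in a layer with stress-free boundaries*, arXiv:1003.2579 (2010).

[9] P. Coullet and S. Fauve, Phys. Rev. Lett. **55**, 2857 (1985).

[10] S. Fauve, E. W. Bolton and M. E. Brachet, Physica D **29**, 202 (1987).

[11] M. C. Cross and A. C. Newell, Physica D **10**, 299 (1984).

[12] S. J. Kole, G. P. Alexander, S. Ramaswamy and A. Maitra, Phys. Rev. Lett. **126**, 248001 (2021); arXiv:2012.14321.

[13] G. Veronis, J. Fluid Mech. **5**, 401 (1959).

[14] E. N. Dancer, Proc. London Math. Soc. **27**, 747 (1973).

[15] B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation* (Princeton University Press, 2003).

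[16] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, 1995).

[17] F. H. Busse and E. W. Bolton, J. Fluid Mech. **146**, 115 (1984).
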